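# Jordan curves and the topological dimension of the level sets of Lévy's Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We first consider Lévy's Brownian motion from $\mathbb R^N$ to $\mathbb R^d$. Its level sets are nonempty when $d<2N$, but the intermediate value argument produces nontrivial connected subsets only when $d<N$. We show that for large $N$, every level set contains a Jordan curve as soon as $d\le(2-\eta)N$. We also find the topological dimension of the level sets, to leading order, for every ratio $d/N$. For $d=N$, it is
$$\Big(\frac1\pi\arcsin\frac13+o(1)\Big)N\simeq0.108\,N .$$
These results are proved for fractional Brownian fields of any index $H$. We then show that three parameters are enough to produce Jordan curves whenever $dH$ is below an absolute constant.

*MSC 2020:* 60G60; 60G17, 60G22, 54F45. *Key words:* Lévy's Brownian motion, level sets, Jordan curves, topological dimension.

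## 1. Introduction

Fix $H\in(0,1)$. The fractional Brownian field from $\mathbb R^N$ to $\mathbb R^d$ is the continuous centered Gaussian process $X=(X^1,\dots,X^d)$ with independent components such that $X(0)=0$ and
$$E\big(X^i(x)-X^i(x')\big)^2=|x-x'|^{2H}.$$
For $H=\frac12$, this is Lévy's Brownian motion. We study the level sets $L(q)=\{x:X(x)=q\}$. A Jordan curve is a homeomorphic image of the circle, and $\dim$ denotes topological (covering) dimension.

The size of a fixed level set is classical [1, 21]. Its Hausdorff dimension is $N-Hd$ when $Hd<N$, and $L(q)\setminus\{0\}$ is empty when $Hd>N$. In particular, it is totally disconnected when $Hd>N-1$.

Much less is known about the topology. In [22], Kendall showed for real-valued Brownian fields that the contour through a typical point is trivial, although nontrivial contours exist. In [11], Dalang and Mountford showed that Jordan curves in a level set of the Brownian sheet are nowhere differentiable, and in [12] they constructed such a curve for additive Brownian motion. In [13], they computed the Hausdorff dimension of the boundaries of bubbles for both processes, and drew attention again to the problem of curves in level sets.

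In all this work, nontrivial contours exist for a topological reason: a level set separates the points above the level from those below it. For $d<N$, the same reason gives $\dim L(q)\ge N-d$, which is the correct value for a generic smooth map. For $d\ge N$, it gives nothing.

The closest earlier results concern log-correlated fields. In the plane, thick points are totally disconnected [4], and the exit sets of the vector-valued free field are degenerate [3]. On the other hand, Ding, Gwynne and Zhuang [15] showed that the thick points of a real log-correlated field contain paths in high dimension.

Our objective is to determine when $L(q)$ contains curves, and more generally to find $\dim L(q)$. In high dimension, curves appear almost as soon as the level set is nonempty.

**Theorem 1.1.** *Fix $H\in(0,1)$ and $\eta>0$. For all large $N$ and all $d\le(1-\eta)N/H$, the following hold with probability one.*

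*(a) For every $q\in\mathbb R^d$, $L(q)$ contains a Jordan curve.*

*(b) For every continuous $\varphi:[0,1]\to\mathbb R^d$, there is a continuous $\gamma:[0,1]\to\mathbb R^N$ with $X\circ\gamma=\varphi$.*

For $\alpha>0$, set
$$\tau(\alpha)=\frac1\pi\sup_{x\ge0}\Big(\arctan\frac xH-\alpha\arctan x\Big),\qquad \Theta(\alpha)=\max\{1-\alpha,\tau(\alpha)\}.$$
Then $\tau(\alpha)=(1-\alpha)/2$ for $\alpha\le H$ and $\tau(\alpha)=0$ for $\alpha\ge1/H$. In between, $\tau(\alpha)>0$ and the supremum is attained at $x^2=H(1-\alpha H)/(\alpha-H)$. The following is our main result.

**Theorem 1.2.** *Fix $H\in(0,1)$ and $\alpha,\eta>0$, and suppose that $d/N\to\alpha$. For all large $N$, with probability one,*
$$|\dim L(q)-\Theta(\alpha)N|\le\eta N\qquad\text{for every }q\in\mathbb R^d.$$

For Lévy's Brownian motion, the two terms in $\Theta$ cross at $\alpha\simeq0.86$. Below this ratio, the level sets have the dimension of those of a smooth map, to leading order. Above it, and up to $\alpha=2$, they have a strictly larger one.

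As in [13], where an algorithm of Dalang and Walsh [14] constructs paths along which the process stays positive, the proofs rest on an algorithm. Ours deforms a whole family of points while a smoothing of $X$ is gradually removed. For a single point, its basic step is the Hessian descent of Subag [24], which Montanari and Subag [23] applied to smooth random systems of equations. Here, the step must be continuous in the starting point and must succeed at infinitely many scales.

Section 2 contains the spectral computation that produces $\tau$. Sections 3 and 4 show that the places where the step fails are sparse, using the recursion of Chayes, Chayes and Durrett [9]. Section 5 describes the algorithm. Sections 6 and 7 run it in two opposite directions, to obtain the upper and lower bounds.

In Sections 8 and 9, we show by a different method that the phenomenon already occurs with three parameters.

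**Theorem 1.3.** *There is an absolute constant $c_0>0$ such that, if $N\ge3$ and $dH\le c_0$, then for each $q\in\mathbb R^d$, $L(q)$ contains a Jordan curve with probability one.*

For fixed $N\ge3$, the largest $d$ for which curves exist is therefore of order $1/H$ as $H\downarrow0$. The proof combines the Hex theorem [19] with the existence of sheets in three-dimensional fractal percolation [10]. A related effect of the third dimension, for smooth real fields, was found in [18].

We obtain no explicit value for the threshold on $N$ in Theorems 1.1 and 1.2. Our methods do not cover the vector-valued Brownian sheet, whose atypical behavior propagates along hyperplanes that a curve cannot avoid.

## 2. A spectral computation

Let $\kappa=H/(1-H)$. For $r\ge0$, put $s=2r^2/\kappa$. Let $\nu_r$ be the free additive convolution of the free Poisson (Marchenko–Pastur) law of rate $\alpha$ with the semicircle law of mean $\kappa s$ and variance $s$.

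We use the following standard facts [2, 6]. The map $r\mapsto\nu_r$ is weakly continuous, and $\nu_0((-\infty,0])=(1-\alpha)_+$. Each $\nu_r$ has positive mean and compact support contained in $[\kappa s-2\sqrt s,\infty)$. For $r>0$, $\nu_r$ has no atoms. Its transform $w(z)=\int(x-z)^{-1}\nu_r(dx)$ then extends continuously from the upper half-plane $\mathbb H$ to the real line, and solves
$$\Psi_s'(w)=-z,\qquad \Psi_s(w)=\log w-\alpha\log(1+w)+\frac s2(w-\kappa)^2.\tag{2.1}$$

**Proposition 2.1.** *(a) For all $r\ge0$, $\nu_r((-\infty,0])\le\Theta(\alpha)$.*

*(b) If $H<\alpha<1/H$, there is $r_*>0$ such that $\nu_{r_*}((-\infty,0))=\tau(\alpha)$.*

*Proof.* Let $s>0$ and $F(s)=\nu_r((-\infty,0])$. The functions $\int\log(x-z)\,\nu_r(dx)$ and $-\Psi_s(w(z))-zw(z)$ both have derivative $-w(z)$, and the imaginary part of their difference vanishes at $i\infty$. Letting $z\to0$, we get
$$\pi F(s)=\operatorname{Im}\Psi_s(w(0)).\tag{2.2}$$

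For $z\in\mathbb H$, (2.1) says that $w$ is a fixed point of $w\mapsto(-z+\frac{\alpha}{1+w}-s(w-\kappa))^{-1}$. This is a bounded holomorphic self-map of $\mathbb H$, so its fixed point is unique. Now, a root of $\Psi_s'$ in $\mathbb H$ is a nonreal root of a real cubic, hence is simple. It therefore extends to a solution of (2.1) with values in $\mathbb H$ for $z$ near $0$, and so it equals $w(0)$.

(a) The function $F$ is continuous, it vanishes for large $s$, and $\limsup_{s\downarrow0}F(s)\le(1-\alpha)_+$. Suppose that $\sup F>(1-\alpha)_+$. The supremum is then attained at some $s>0$, where we write $w(0)=a+ib$.

If $b=0$, (2.2) gives $F(s)\in\{0,1-\alpha,1\}$. The first two values are too small, and the third is excluded because the mean is positive. So $b>0$, and the root depends smoothly on $s$. Differentiating (2.2) gives $0=\pi F'(s)=(a-\kappa)b$. Hence $a=\kappa$, and
$$\pi F(s)=\arctan\frac b\kappa-\alpha\arctan\frac b{1+\kappa}.\tag{2.3}$$
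Taking $x=b/(1+\kappa)$, we see that $F(s)\le\tau(\alpha)$.

(b) Let $b>0$ maximize the right-hand side of (2.3), and let $w=\kappa+ib$. The first-order condition is $\kappa/|w|^2=\alpha(1+\kappa)/|1+w|^2$. It implies that $\Psi_s'(w)=0$ for $s=(1-H)/|w|^2$. For this $s$, (2.2) gives $F(s)=\tau(\alpha)$. ∎

## 3. Estimates for the smoothed field

In Sections 3–7, $d/N\to\alpha$ and $N$ is large. The constants $\delta\in(0,1)$ and $r_0\ge1$ will be chosen later. Constants $c,C$ may depend on $H,\alpha,\delta,r_0$, but not on $N$.

We view $X$ as an element of the Banach space of continuous functions $f:\mathbb R^N\to\mathbb R^d$ with $f(x)=o(|x|)$ at infinity, normed by $\sup|f(x)|/(1+|x|)$. Let $\mathcal H$ be its Cameron–Martin space. With $Z$ a standard Gaussian vector in $\mathbb R^N$, set
$$f_t(x)=E\,f\big(x+\sqrt{t/(2N)}\,Z\big),\qquad\text{so that}\qquad\partial_tf_t=\frac1{4N}\Delta f_t.\tag{3.1}$$
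Then $f_t\to f$ locally uniformly as $t\downarrow0$. Notice that $4\partial_t$ is an average of second directional derivatives.

We use seven *types* of differential operators. For $1\le j\le6$, the operators $\partial_{v_1}\cdots\partial_{v_j}$ with unit vectors $v_i$ form one type. The seventh type, of order $j=2$, consists of the operators $\sum A_{ab}\partial_a\partial_b$ with $A$ symmetric, traceless and of Hilbert–Schmidt norm $1$. A *test at* $(x,t)$ is a linear functional
$$\lambda(f)=t^{(j-H)/2}\sum_{i=1}^da_i\,P_if^i_t(x),$$
where $\sum a_i^2=1$ and the $P_i$ have a common type, of order $j$.

**Lemma 3.1.** *If $\lambda,\lambda'$ are tests of the same type at $(x,t)$ and $(x',t')$, then*
$$|E\,\lambda(X)\lambda'(X)|\le C\Big(\frac{\sqrt{tt'}}{|x-x'|^2+t+t'}\Big)^{1-H}.$$

*Proof.* Let $\xi=x-x'+\sqrt{(t+t')/(2N)}\,Z$. For $P,P'$ of order $j$,
$$E\big[PX^1_t(x)\,P'X^1_{t'}(x')\big]=\tfrac12(-1)^{j+1}E\big[(PP'|\cdot|^{2H})(\xi)\big].\tag{3.2}$$
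We have $|(PP'|\cdot|^{2H})(\xi)|\le C|\xi|^{2H-2j}$. For directional derivatives, this is the chain rule. For the seventh type, with $\psi(u)=u^H$ evaluated at $|\xi|^2$, it follows from
$$(PP'|\cdot|^{2H})(\xi)=8\psi''\operatorname{tr}(AA')+32\psi'''\langle A\xi,A'\xi\rangle+16\psi''''\langle\xi,A\xi\rangle\langle\xi,A'\xi\rangle.\tag{3.3}$$
For $0<p\le12$, $E|\xi|^{-p}$ is at most $|x-x'|^{-p}$ by superharmonicity, and at most $C(t+t')^{-p/2}$ by Anderson's inequality. This gives the bound with exponent $j-H\ge1-H$. We sum over the components using Cauchy–Schwarz. ∎

Write $D_0^2=D^2-N^{-1}I\Delta$ for the traceless Hessian. For $y\in\mathbb R^d$, define
$$J=\frac{t^{(1-H)/2}}{\sqrt N}Df_t(x),\qquad G_y=\frac{t^{(2-H)/2}}{\sqrt N}\sum_iy_iD_0^2f^i_t(x),$$
$$M(x,t,y)=H^{-1}(J^TJ+G_y)+2|y|^2I.$$
Let $e(x,t,y)$ be the Lévy distance between the empirical spectral measure of $M(x,t,y)$ and $\nu_{|y|}$.

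**Lemma 3.2.** *For $f=X$, the law of $e(x,t,y)$ depends only on $|y|$, and $e(x,t,y)\to0$ in probability, uniformly in $|y|\le r_0$.*

*Proof.* By stationarity of increments and scaling, take $(x,t)=(0,1)$. By symmetry, $J$ and $G_y$ are independent, $J$ has i.i.d. centered Gaussian entries, and $G_y$ is the traceless part of a multiple of a GOE matrix. In (3.2), $\xi=Z/\sqrt N$. So the entries of $J$ have variance $(H+o(1))/N$, and by (3.3), the off-diagonal entries of $G_y$ have variance $(2H(1-H)+o(1))|y|^2/N$. Independent Wishart and GOE matrices are asymptotically free [2], which gives the claim along any sequence on which $|y|$ converges. ∎

*Cells.* Fix $\theta=\min\{10^{-2},4^{-1/(1-H)}\}$ and let $\ell_g=\theta^g$ for $g\in\mathbb Z$. A *cell of generation $g$* is a pair $\mathsf c=(g,z)$ with center $z\in\ell_gN^{-1/2}\mathbb Z^N$. Every point is within $\ell_g/2$ of a center. By comparing volumes, a ball of radius $\rho\ell_g$ contains at most $(5\rho+5)^N$ centers. Set
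$$R(\mathsf c)=\bar B(z,2\ell_g)\times[\ell_{g+1}^2,\ell_g^2].$$
Let $\|f\|_{\mathsf c}$ be the supremum of $|\lambda(f)|$ over tests of order at most $4$ at points of $R(\mathsf c)$. By Lemma 3.1, $\|f\|_{\mathsf c}\le C\|f\|_{\mathcal H}$.

The cell is *regular* for $f$ if, for all $(x,t)\in R(\mathsf c)$:

- **(R1)** $t^{(j-H)/2}|\partial_{v_1}\cdots\partial_{v_j}f_t(x)|\le\sqrt N\log N$ for $1\le j\le4$ and all unit vectors $v_i$;
- **(R2)** $e(x,t,y)\le\delta$ for all $|y|\le r_0$.

It is *very regular* if both bounds hold with an extra factor $\frac12$.

Regularity is robust. Suppose that $\|f-f'\|_{\mathsf c}\le C\sqrt N\log N$ and that $\|J\|_{op}\le\log N$ at some point of $R(\mathsf c)$. At that point, $\|J-J'\|_{HS}$ and $\|G_y-G_y'\|_{HS}$ are at most $C\log N$ for $|y|\le r_0$, so $\|M-M'\|_{HS}\le C\log^2N$. The cube of the Lévy distance between the two spectral measures is at most $N^{-1}\|M-M'\|_{HS}^2$ [5, Corollary A.41]. Hence
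$$|e(x,t,y)-e'(x,t,y)|\le(CN^{-1}\log^4N)^{1/3}.\tag{3.4}$$

**Lemma 3.3.** *The probability that a given cell is very regular for $X$ tends to $1$.*

*Proof.* Take the cell $(0,0)$. The variables $\langle u,\partial_{v_1}\cdots\partial_{v_j}X_t(x)\rangle$, with $|u|=1$, are indexed by a bounded subset of a Euclidean space of dimension at most $CN$. By Lemma 3.1 and (3.1), they are $C$-Lipschitz in $L^2$ as functions of the index. Their expected supremum is therefore at most $C\sqrt N$, which settles (R1).

Fix $(x,t,y)$. The event that $\|J\|_{op}\le\log N$ and $e\le\delta/8$ has probability at least $\frac12$. By the Gaussian isoperimetric inequality [7], $X$ is within $\mathcal H$-distance $\sqrt N\log N$ of this event, except with probability $\exp(-\frac12N\log^2N)$. By (3.4), $e\le\delta/4$ in that case.

Take a union bound over a $1/N$-net of the triples $(x,t,y)$, which has at most $e^{CN\log N}$ points. Under (R1), $M$ changes by at most $CN^{-1}\log^2N$ in operator norm between a triple and the nearest net point. Since $\nu_r$ is continuous in $r$, the lemma follows. ∎

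## 4. Bad cells

Irregular cells occur at all small scales, and the algorithm must see them coming.

A *witness tree* is a finite rooted tree of cells in which every vertex $(g,z)$ is either a leaf or has exactly two children. The children have generation $g+1$, and their centers lie within $4\ell_g$ of $z$ and more than $20\ell_{g+1}$ apart.

**Lemma 4.1.** *The probability that all $n$ leaves of a given witness tree are irregular is at most $\exp(-cnN\log^2N)$.*

*Proof.* The regions of a vertex $(g,z)$ and of its descendants have spatial projections in $B(z,5\ell_g)$. Consider two leaves of generations $g+1+i$ and $g+1+i'$, whose last common ancestor has generation $g$. Their regions are at least $10\ell_{g+1}$ apart in space. By Lemma 3.1, tests of the same type in these two regions have covariance at most $C\theta^{(1-H)(i+i')}\le C4^{-i-i'}$.

Given the first leaf, $i$ and $i'$, there are at most $2^{i'}$ choices for the second. So if we choose one test of a fixed type for each leaf, their covariance matrix has bounded absolute row sums, hence bounded norm. Summing over types, we conclude that the leaves $\mathsf c_1,\dots,\mathsf c_n$ satisfy
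$$\sum_k\|f\|_{\mathsf c_k}^2\le C\|f\|_{\mathcal H}^2,\qquad f\in\mathcal H.\tag{4.1}$$

Let $A=\frac12\sqrt N\log N$. Let $\rho_k(f)$ be the minimum of $A$ and the $\|\cdot\|_{\mathsf c_k}$-distance from $f$ to the functions for which $\mathsf c_k$ is very regular. By (3.4), $\mathsf c_k$ is regular if $\rho_k(f)<A$.

The sum $\sum\rho_k(X)$ has mean at most $nA/2$ by Lemma 3.3. By (4.1), it is $\sqrt{Cn}$-Lipschitz along $\mathcal H$. If all leaves are irregular, it equals $nA$. Gaussian concentration [7] completes the proof. ∎

For $h\in\mathbb Z$, a cell is *$h$-bad* if it is the root of a witness tree whose leaves are all irregular and of generation at least $h$. Otherwise it is *$h$-good*. An $h$-good cell $(g,z)$ has two properties:

- **(G1)** it is regular if $g\ge h$;
- **(G2)** the centers in $\bar B(z,4\ell_g)$ of $h$-bad cells of generation $g+1$ are all within $20\ell_{g+1}$ of one another.

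**Proposition 4.2.** *A cell of generation $g\le h$ is $h$-bad with probability at most $\exp(-2^{h-g}N\log N)$.*

*Proof.* There are at most $e^{CnN}$ witness trees with a given root and $n$ leaves, and here $n\ge2^{h-g}$. Sum the bound of Lemma 4.1. ∎

## 5. The deformation algorithm

The direction of each step is provided by the following lemma.

**Lemma 5.1.** *Let $\Sigma$ be a compact polyhedron of dimension at most $k\le N-5$, and let $\Sigma_0\subset\Sigma$ be closed. Let $Q$ be a continuous family of symmetric $N\times N$ matrices on $\Sigma$, with at least $k+5$ negative eigenvalues at each point of $\Sigma_0$. Let $w_1,\dots,w_4:\Sigma\to\mathbb R^N$ be continuous, and let $\zeta>0$. Then there is a continuous $v:\Sigma\to S^{N-1}$ such that $\langle v,Qv\rangle<0$ on $\Sigma_0$ and $|\langle v,w_i\rangle|\le\zeta$ on $\Sigma$ for all $i$.*

*Proof.* If $\Sigma_0$ is empty, replace $(Q,\Sigma_0)$ by $(-I,\Sigma)$. For large $a$, $Q_1=Q-a\operatorname{dist}(\cdot,\Sigma_0)I$ has at least $k+5$ negative eigenvalues everywhere. So
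$$Q_2=Q_1+a'\sum_iw_iw_i^T,\qquad a'=\zeta^{-2}\max_\Sigma\|Q_1\|_{op},$$
has at least $k+1$. By compactness, there are $s>0$ and a Lipschitz family $Q_3\ge Q_2$ with at least $k+1$ eigenvalues below $-s$ everywhere. The negative part $P$ of $Q_3$ is Lipschitz.

Cover $\Sigma$ by $O(\rho^{-k})$ balls of radius $\rho$. For each ball, the vectors $u$ with $|u|\le1$ that lie in $\ker P(\sigma)$ for some $\sigma$ in the ball fill a volume $O(\rho^{k+1})$. Letting $\rho\downarrow0$, we find a vector $u$ with $P(\sigma)u\ne0$ for all $\sigma\in\Sigma$. Then $v=Pu/|Pu|$ satisfies $\langle v,Q_2v\rangle<0$, and both conclusions follow. ∎

Fix $h\in\mathbb Z$, a polyhedron $\Sigma$ as above, a continuous *target* $\varphi:\Sigma\to\mathbb R^d$ and an orthogonal projection $\Pi$ of $\mathbb R^N$. A continuous map $\gamma:\Sigma\to\mathbb R^N$ is *$g$-safe* if all cells of generation $g$ with center within $\ell_g$ of $\gamma(\Sigma)$ are $h$-good. Define $\varepsilon$ by $(1-2\varepsilon^2)^{N^2}=\theta^2$, so that $\varepsilon\le C/N$.

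*Stage $g$.* Start from a $g$-safe map $\gamma=\gamma_g$ and from $t=\ell_g^2$. Perform the following step $N^2$ times, and call the resulting map $\gamma_{g+1}$.

*Step.* Define the normalized error
$$y(\sigma)=N^{-1/2}t^{-H/2}\big(X_t(\gamma(\sigma))-\varphi(\sigma)\big),$$
and evaluate $J$ and $M$ at $(\gamma(\sigma),t,y(\sigma))$. Apply Lemma 5.1 with
$$w_1=\gamma-\gamma_g,\quad w_2=\sum_b\big(3\ell_g-|\gamma_g-b|\big)_+(\gamma_g-b),\quad w_3=J^Ty,\quad w_4=\Pi\gamma,$$
where $b$ runs over the centers of the $h$-bad cells of generation $g+1$. Then replace $(\gamma,t)$ by
$$(\gamma',t')=\big(\gamma+\varepsilon\sqrt t\,v,\ (1-2\varepsilon^2)t\big).$$

The pair $(Q,\Sigma_0)$, which we call the *rule*, is specified in the next two sections. The tolerance $\zeta\le\varepsilon^2$ is taken as small as needed at each step.

**Lemma 5.2.** *During Stage $g$, $|\gamma-\gamma_g|\le\ell_g$, and $\gamma_{g+1}$ is $(g+1)$-safe.*

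*Proof.* We ignore errors that can be made arbitrarily small by the choice of the tolerances. Because of $w_1$, each step increases $|\gamma-\gamma_g|^2$ by $\varepsilon^2t=(t-t')/2$. The total increase is $(1-\theta^2)\ell_g^2/2$, which gives the first claim.

Suppose that a bad center $b_0$ is within $\ell_{g+1}$ of $\gamma_{g+1}(\sigma)$. Then $w_2(\sigma)=\omega(\gamma_g(\sigma)-\bar b)$, where $\omega\ge\ell_g$ and $\bar b$ is a convex combination of bad centers within $3\ell_g$ of $\gamma_g(\sigma)$. By safety and (G2), $|\bar b-b_0|\le20\ell_{g+1}$. So $|\gamma_{g+1}(\sigma)-\bar b|\le21\ell_{g+1}$.

On the other hand, the total displacement is orthogonal to $w_2(\sigma)$. Therefore
$$|\gamma_{g+1}(\sigma)-\bar b|\ge|\gamma_{g+1}(\sigma)-\gamma_g(\sigma)|\ge\ell_g/2,$$
a contradiction. ∎

Thus, as long as the rule satisfies the hypothesis of Lemma 5.1, the algorithm continues. The $\gamma_g$ then converge uniformly to a continuous map $\gamma_\infty$, with $|\gamma_\infty-\gamma_g|\le2\ell_g$. If $g\ge h$, then for each $\sigma$, the pair $(\gamma(\sigma),t)$ stays in the region of one regular cell throughout Stage $g$, by (G1). In particular, (R1) and (3.1) give
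$$\big|X_{\ell_{g+1}^2}(\gamma_{g+1})-X_{\ell_g^2}(\gamma_g)\big|\le C\ell_g^H\sqrt N\log N.\tag{5.1}$$

**Lemma 5.3.** *If $g\ge h$, the error $y'$ after a step of Stage $g$ satisfies $|y'-y|\le C\varepsilon(|y|+\log N)$ and*
$$|y'|^2=|y|^2+H\varepsilon^2\langle v,Mv\rangle+O\big(\varepsilon^3(1+|y|^2)\log^2N\big).\tag{5.2}$$

*Proof.* By (3.1), the change of $t$ contributes $-\frac{\varepsilon^2t}{2N}\Delta X_t$ at leading order. This turns the Hessian in Taylor's formula into its traceless part. With (R1), we obtain
$$(1-2\varepsilon^2)^{H/2}y'=y+\varepsilon Jv+\tfrac12\varepsilon^2\big(\langle v,G_{e_i}v\rangle\big)_{i\le d}+O(\varepsilon^3\log N).$$
The two vectors multiplying $\varepsilon$ and $\frac12\varepsilon^2$ have norm at most $2\log N$. Take squared norms, and use $|\langle y,Jv\rangle|=|\langle v,w_3\rangle|\le\varepsilon^2$. ∎

## 6. Upper bound on the topological dimension

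**Proposition 6.1.** *Let $\Theta(\alpha)<\beta<1$. For large $N$, a.s., $\dim L(q)<\beta N$ for every $q$.*

*Proof.* Let $k=N-\lceil\beta N\rceil$. We will push $k$-dimensional polyhedra off the level set.

*The rule.* Let $\nu_0$ and $\nu_1$ be supported in $[-C_1,C_1]$, and set $r_0=2C_1+4$. By Proposition 2.1(a) and compactness, there is $\delta\in(0,\beta/3)$ such that
$$\nu_r((-\infty,2\delta])\le\beta-2\delta\qquad\text{for }0\le r\le r_0.$$
Set $c_1=\delta/(1+r_0^2)$. We claim that in a regular cell, for every $y\in\mathbb R^d$, $M$ has at least $(1-\beta+\delta)N\ge k+5$ eigenvalues larger than $c_1(1+|y|^2)$.

For $|y|\le r_0$, this follows from (R2). For $y=ru$ with $|u|=1$ and $r>r_0$, write
$$H^{-1}G_u=M(x,t,u)-M(x,t,0)-2I.$$
By (R2), this quadratic form is at least $-r_0$ on a subspace of codimension at most $2\delta N$. On that subspace, $M(x,t,y)\ge2r^2-r_0r\ge r^2$, and the claim follows.

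In stages $g\ge h$, we use the rule $Q=c_1(1+|y|^2)I-M$, with $\Sigma_0=\Sigma$. By (5.2), each step multiplies $1+|y|^2$ by at least $1+\frac12Hc_1\varepsilon^2$. In stages $g<h$, we use $Q=-I$.

*Pushing off $L(q)$.* By Proposition 4.2 and the Borel–Cantelli lemma, a.s., for all large $g_0$, all cells of generation $g_0$ with center in $B(0,g_0)$ are $2g_0$-good. Work on this event.

Let $q\in\mathbb R^d$, and let $\gamma:\Sigma\to\mathbb R^N$ be continuous, with $\dim\Sigma\le k$. For large $g_0$ and $h=2g_0$, $\gamma$ is $g_0$-safe. Run the algorithm from $\gamma_{g_0}=\gamma$, with target $\varphi\equiv q$. Then $|y|\to\infty$ uniformly on $\Sigma$. If $y_g$ is the error at the start of Stage $g\ge h$, summing (5.1) gives
$$|X(\gamma_\infty)-q|\ge\ell_g^H\sqrt N\,\big(|y_g|-C\log N\big),$$
and this is positive for large $g$. Since $|\gamma_\infty-\gamma|\le2\ell_{g_0}$, $\gamma$ is a uniform limit of continuous maps that avoid $L(q)$.

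*Conclusion.* By Alexandroff's theorem on cohomological dimension [17] and Alexander duality [16], the dimension of a nonempty closed set $L\subset\mathbb R^N$ is the largest $n$ such that $H_{N-n}(U,U\setminus L;\mathbb Z)\neq0$ for some open set $U$.

A class in $H_j(U,U\setminus L(q))$ comes from a map defined on a compact polyhedral pair of dimension $j$. If $j\le k$, we approximate this map by one that avoids $L(q)$. A close enough approximation is homotopic to it as a map of pairs, so the class is zero. Hence $\dim L(q)\le N-k-1<\beta N$. ∎

## 7. Lower bound on the topological dimension

The map $X\mapsto\theta^{-H}X(\theta\,\cdot)$ preserves the law of $X$ and shifts the generations of cells by one. It is mixing, since the covariances between $X$ and its iterates tend to zero. So a.s., an event of positive probability occurs for the rescaled field at infinitely many large scales.

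**Proposition 7.1.** *Let $H<\alpha<1/H$ and $0<\beta<\tau(\alpha)$, and set $k=\lfloor\beta N\rfloor$. For large $N$, a.s.:*

*(a) for every compact polyhedron $\Sigma$ of dimension at most $k$ and every continuous $\varphi:\Sigma\to\mathbb R^d$, there is a continuous $\gamma:\Sigma\to\mathbb R^N$ with $X\circ\gamma=\varphi$;*

*(b) $\dim L(q)\ge k$ for every $q$.*

*Proof.* Let $r_*$ be as in Proposition 2.1(b), and let $r_0=\max\{1,r_*\}$. Choose $\delta\in(0,r_*/2)$ so that
$$\nu_r((-\infty,-3\delta))\ge\beta+2\delta\qquad\text{for }r_*-\delta\le r\le r_*.$$
We use the rule
$$Q=M+\delta I,\qquad\Sigma_0=\{r_*-\delta\le|y|\le r_*\}.$$
By (R2), $Q$ has at least $(\beta+\delta)N\ge k+5$ negative eigenvalues on $\Sigma_0$ in stages $g\ge h$.

By Lemma 5.3, a step decreases $|y|$ on $\Sigma_0$, and it changes $|y|$ by less than $\delta$ where $|y|<r_*-\delta$. So the inequality $|y|\le r_*$ is preserved. If it holds at the start of Stage $h$, then
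$$|X_{\ell_g^2}(\gamma_g)-\varphi|\le r_*\sqrt N\,\ell_g^H\qquad\text{for all }g\ge h,$$
and $X\circ\gamma_\infty=\varphi$.

It remains to start the algorithm. Let $E_h$ be the event that all cells of generation $h$ with center in $\bar B(0,2\ell_h)$ are $h$-good, and that $|X_{\ell_h^2}(0)|<\frac12r_*\sqrt N\,\ell_h^H$. The first condition fails with probability at most $C^Ne^{-N\log N}$. The second has probability at least $e^{-CN}$, because $X_1(0)$ has i.i.d. centered Gaussian coordinates of variance at most $1$. So $P(E_0)>0$, and a.s., $E_h$ occurs for infinitely many negative $h$.

Given $\varphi$, choose such an $h$ with $\sup|\varphi|<\frac14r_*\sqrt N\,\ell_h^H$. Every map $\gamma_h$ with values close enough to $0$ is then $h$-safe and has $|y|\le r_*$. This proves (a).

For (b), let $\varphi\equiv q$, and let $\Pi$ be the projection onto $\mathbb R^{k+1}\subset\mathbb R^N$. Let $\gamma_h$ be the inclusion of $\Sigma=\partial[-\rho,\rho]^{k+1}$, with $\rho$ small. Along the straight-line homotopy of a step, $|\Pi\gamma|^2$ decreases by at most $2\varepsilon\sqrt t\,\zeta$, because of $w_4$. We choose the tolerances so that these losses add up to less than $\rho^2/2$.

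Then $\Pi\gamma_\infty$ is homotopic to $\Pi\gamma_h$ in $\mathbb R^{k+1}\setminus\{0\}$. So the map $x\mapsto\Pi x/|\Pi x|$, from the compact set $\gamma_\infty(\Sigma)\subset L(q)$ to $S^k$, is not null-homotopic. A compact set of dimension less than $k$ admits no such map [20, Chapter VI]. ∎

*Proof of Theorem 1.1.* Choose $\alpha$ with $\max\{1,(1-\eta)/H\}<\alpha<1/H$. Add independent components to $X$ until there are $\lfloor\alpha N\rfloor\ge d+2$ of them. Part (b) follows from Proposition 7.1(a).

For part (a), apply the same proposition to the boundary $\Sigma$ of a square in $\mathbb R^2$ and to $\varphi(\sigma)=(q,\sigma,0,\dots,0)$. Since $\varphi$ is injective, so is $\gamma$, and $\gamma(\Sigma)$ is a Jordan curve in $L(q)$. ∎

*Proof of Theorem 1.2.* The upper bound is Proposition 6.1. If $\tau(\alpha)>(1-\alpha)_+$, then $H<\alpha<1/H$, and the lower bound is Proposition 7.1(b). If $\Theta(\alpha)=0$, it is trivial. It therefore suffices to check that $\dim L(q)\ge N-d$ when $d<N$.

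With positive probability, $|X^i(x)-x_i|<\frac12$ on $[-1,1]^N$ for all $i\le d$, since $\mathcal H$ contains the smooth compactly supported functions that vanish at $0$. So a.s., for every $q$, there is a large cube in which each set $\{X^i=q_i\}$ separates the two faces orthogonal to $e_i$. The intersection of $d$ such separating sets has dimension at least $N-d$ [20, Chapters III and IV]. ∎

## 8. Three parameters: crossing estimates

We now turn to Theorem 1.3, with fresh notation. By restriction to a subspace, we may take $N=3$.

Fix a smooth radial function $K\ge0$, supported in the unit ball, with $\int K^2=1$. Let $K_v(x)=e^{3v/2}K(e^vx)$, and let $W$ be an $\mathbb R^d$-valued white noise on $\mathbb R^3\times\mathbb R$. Up to a constant factor, which we ignore,
$$X(x)=\int e^{-Hv}\big(K_v(x-y)-K_v(-y)\big)\,W(dy,dv).$$
Set
$$h_{s,t}(x)=\int_{s<v<t}K_v(x-y)\,W(dy,dv),\qquad \xi_{s,t}(x)=\int_{s<v<t}e^{H(t-v)}K_v(x-y)\,W(dy,dv).$$
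Constants now depend only on $K$.

**Lemma 8.1.** *Let $d=1$. There is $a\in(0,1)$ such that the following holds for all large integers $m$, all integers $n\ge1$ and all $1\le L\le e^{m/4}$. With probability at least $\frac13$, the set $\{h_{0,n}>an\}$ contains a path crossing $S=[0,L]^2\times[0,m]$ in the first coordinate direction.*

*Proof.* Fix a small $\delta>0$. For $0\le j<n$ and each cube $Q$ of the grid $e^{-j}\mathbb Z^3$, let $Z_Q=|Q|^{-1/2}W(Q\times[j,j+1])$. Couple $Z_Q$ with a standard normal variable $\tilde Z_Q$ so that $Z_Q+\tilde Z_Q=2\delta$ with probability at least $1-\delta$, independently for different cubes. Call $Q$ *marked* if this equality fails.

Let $\tilde W$ be the white noise with coordinates $\tilde Z_Q$ on these boxes, and whose orthogonal part is minus that of $W$. Let $U$ be the union of the open balls of radius $2e^{-j}$ about the centers of the marked cubes. Outside $U$,
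$$h_{0,n}+\tilde h_{0,n}=4an,\qquad a=\frac\delta2\int K\int_0^1e^{-3v/2}dv.$$
So the open sets $\{h_{0,n}>an\}$, $\{\tilde h_{0,n}>an\}$ and $U$ cover $S$. By the Hex theorem [19], for some $i$, the $i$-th set crosses $S$ in direction $i$. The first two possibilities are equally likely, so it suffices to show that the third has probability at most $\frac13$.

Let $\pi_n$ be the supremum over $x$ of the probability that $U$ joins $\bar B(x,1)$ to $\partial B(x,2)$. Unless a ball with $j<3$ meets $\bar B(x,2)$, such a connection produces two independent connections of the same kind at scale $e^{-3}$, one near each sphere. Their centers can be chosen from finite sets of bounded size. Hence $\pi_n\le C\delta+C\pi_{n-3}^2$, with $\pi_n=0$ for $n\le0$. For small $\delta$, this gives $\pi_n\le2C\delta$ for all $n$.

A vertical crossing of $S$ yields a self-avoiding chain of $m$ unit cubes, with such a connection about each center. These events have finite range of dependence. So the probability of the crossing is at most $(L+2)^226^m(2C\delta)^{cm}\le(L+2)^2e^{-m}$, for small $\delta$. ∎

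In dimension three, crossings need not meet, so we need paths with prescribed ends. We obtain them by winding a stack of slabs around a sphere.

Let $m$ be a large absolute constant, and set
$$\nu=m^{12},\quad n=m^{18},\quad\ell=m^{21},\quad T=m^{22},\quad\operatorname{lev}(r)=\lfloor\log(15/r)\rfloor.$$
We use the following consequence of Dudley's bound and Gaussian concentration. Let $Z$ be a centered Gaussian field on a set of diameter at most $e^{C\ell}$, with variance at most $\sigma^2$, which is $\sigma e^{C\ell}$-Lipschitz in $L^2$. Then
$$P\big(\sup|Z|>\sigma\sqrt T\big)\le e^{-T/4}.\tag{8.1}$$

**Lemma 8.2.** *Let $\phi=\langle u,h\rangle$ with $|u|=1$, let $j\in\{\nu,n\}$, and let $r=|b-b'|>0$. Put $\rho(x)=\operatorname{dist}(x,\{b,b'\})$ and $s(x)=\operatorname{lev}(\rho(x))$. With probability at least $1-e^{-T/100}$, there are $3\ell$ paths from $B(b,2re^{-\ell})$ to $B(b',2re^{-\ell})$ on which*
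$$|x-b|\le1.01r,\qquad\tfrac12re^{-\ell}\le\rho(x)\le0.8r,\qquad\phi_{s(x),s(x)+j}(x)\ge aj/2,$$
*and such that $|x-x'|\ge e^{-m}\rho(x)$ for $x,x'$ on different paths.*

*Proof.* Take $b'=0$ and $b=re_3$. Let $D=2mT$, $\Lambda=m^{54}$ and
$$\Omega=[-\ell\Lambda,\ell\Lambda]\times[0,2\ell\Lambda]\times[0,D].$$
On the $3$-neighborhood of $\Omega$, set $\omega=x_2/\Lambda$, $\vartheta=(x_3+D\omega)/\Lambda$ and
$$p=e^{x_1/\Lambda}(\cos\vartheta\cos\omega,\ \cos\vartheta\sin\omega,\ \sin\vartheta),\qquad\Psi(x)=r\,\frac{p+e_3}{|p+e_3|^2}.$$
Here $|\vartheta|\le Cm^{-10}$. The map $\Psi$ is injective, since a full turn in $\omega$ at fixed $\vartheta$ changes $x_3$ by $2\pi D$. We have
$$|\Psi-b|=\frac{r|p|}{|p+e_3|},\qquad|\Psi-b'|=\frac r{|p+e_3|},\qquad|p+e_3|^2=(1+O(m^{-10}))(1+|p|^2).$$
So $\Psi$ maps crossings of $\Omega$ in the first direction to paths with the required ends and distance bounds.

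Let $\lambda=|\det D\Psi|^{1/3}$. Inversion is conformal, and spherical coordinates are nearly conformal near the equator. Thus $\lambda$ is comparable to $\rho(\Psi)/\Lambda$, the singular values of $D\Psi$ are $(1+O(m^{-10}))\lambda$, and $\|D^2\Psi\|\le C\lambda/\Lambda$. For $x\in\Omega$ and $|y-x|\le3$, it follows that
$$|\Psi(x)-\Psi(y)|=(1+O(m^{-10}))\lambda(x)|x-y|,\qquad\lambda(y)=(1+O(m^{-10}))\lambda(x).\tag{8.2}$$
In particular, $\Psi(B(x,3))\supset B(\Psi(x),2\lambda(x))$.

Pull back $\langle u,W\rangle$ by the map $(y,v)\mapsto(\Psi(y),v-\log\lambda(y))$, normalizing by the square root of the Jacobian. This gives a white noise $\hat W$, with associated field $\hat h$. For $t=-\log\lambda(x)$, the variable $\phi_{t,t+j}(\Psi(x))$ is the $\hat W$-integral of
$$e^{3v/2}K\Big(e^v\,\frac{\Psi(x)-\Psi(y)}{\lambda(y)}\Big)\,1_{\{0<v+\log(\lambda(x)/\lambda(y))<j\}}.$$
By (8.2), its difference from $\hat h_{0,j}(x)$ has variance at most $C(m^{-20}j+1)\le C$. Replacing $t$ by $s=s(\Psi(x))$ changes $O(\log m)$ layers, so the variance of the difference remains below $m$. Apply (8.1) for each of the $O(\ell)$ values of $s$. With probability at least $1-e^{-T/5}$,
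$$|\phi_{s,s+j}(\Psi(x))-\hat h_{0,j}(x)|\le\sqrt{mT}\le aj/2\qquad\text{for all }x\in\Omega.$$

The $T$ slabs $\Omega\cap\{2im\le x_3\le(2i+1)m\}$, $0\le i<T$, are crossed independently by $\{\hat h_{0,j}>aj\}$. By Lemma 8.1 and Hoeffding's inequality, at least $T/4\ge3\ell$ of them are crossed, except with probability $e^{-T/72}$. The images of the crossings are the desired paths. Their separation follows from injectivity and the inclusion after (8.2). ∎

## 9. Three parameters: construction of the curves

Let $\Gamma=\sqrt d\,T$ and $R=dm^{100}$, and assume that $dH\le c_0:=m^{-130}$. Write
$$X=f+\lim_{t\to\infty}e^{-Ht}\xi_{0,t},\qquad Y_t=e^{Ht}f+\xi_{0,t}.$$
Here $f$ is smooth and is determined by the noise in $\{v<0\}\cup\{|y|\le1\}$. We condition on this noise, and work in a ball $B_0$ of radius $10^3$ whose center has norm $10^4$. We assume that $|f|\le R/2$ and $\|Df\|\le\Gamma$ on $B_0$, which has positive probability.

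Notice that $Y_t=e^{H(t-s)}Y_s+\xi_{s,t}$, and that $X(x)=0$ whenever $Y_t(x)$ stays bounded along the integers. All levels $k,s,t$ below are integers.

*Cells.* A cell is now a pair $(k,z)$ with $k\ge0$ and $z\in e^{-k}\mathbb Z^3$, and its ball is $B=\bar B(z,20e^{-k})$. Let $u=-Y_k(z)/|Y_k(z)|$ (a fixed unit vector if $Y_k(z)=0$), and let $\phi=\langle u,h\rangle$. The cell is *regular* if the following hold on $B$, for $k\le s\le t\le k+2\ell$:

- **(a)** $|\phi_{s,t}|\le\sqrt{T(t-s)}$, $|\nabla\phi_{s,t}|\le\sqrt{mT}\,e^t$ and $|\langle u,\xi_{s,t}\rangle-\phi_{s,t}|\le1$;
- **(b)** $|\xi_{s,t}|\le\Gamma$ and $\|D\xi_{s,t}\|\le\Gamma e^t/10$;
- **(c)** the conclusion of Lemma 8.2 holds for both values of $j$ and all $b,b'\in B\cap(z+e^{-k-2\ell}\mathbb Z^3)$ with $e^{-k-\nu}\le|b-b'|\le16e^{-k}$.

Let $\mathcal F_k$ be generated by the conditioning and the noise in $\{v<k\}$. Given $\mathcal F_k$, $u$ is fixed. By (8.1), Lemma 8.2 and a union bound over $e^{C\ell}$ events, the cell is irregular with conditional probability at most $e^{-T/200}$. For (b), we use that the expected suprema are at most $C\sqrt d\,\ell$ and $C\sqrt{d\ell}\,e^t$, together with Gaussian concentration.

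Start by calling the irregular cells *bad*. Then repeatedly declare $(k,z)$ bad if, for some $t\in[k+\nu,k+2\ell]$, two bad cells of level $t$ have centers in $B$ more than $100e^{-t}$ apart. Cells that are never declared bad are *good*.

The status of $(k,z)$ at each iteration depends only on $\mathcal F_k$ and on the noise in $B(z,50e^{-k})\times[k,\infty)$. So the maximal conditional probability $p_i$ of being bad after $i$ iterations satisfies $p_{i+1}\le e^{-T/200}+e^{C\ell}p_i^2$. Hence a cell is bad with probability at most $2e^{-T/200}$.

A good cell is *usable* if $\|DY_k\|\le\Gamma e^k$ on $B$. By (b), a good cell of level $t\in(k,k+2\ell]$ whose ball lies in that of a usable cell of level $k$ is usable.

**Lemma 9.1.** *In a usable cell, if $x\in B$, $k\le s\le t\le k+2\ell$ and $|Y_s(x)|\le R$, then*
$$|Y_t(x)|\le\max\big\{|Y_s(x)|-\phi_{s,t}(x)+2,\ 3R/4\big\}.\tag{9.1}$$

*Proof.* Since $H\ell R\le m^{-9}$, the increment $V=Y_t(x)-Y_s(x)$ differs from $\xi_{s,t}(x)$ by at most $\frac12$. In particular, $|V|\le2\Gamma$, which settles the case $|Y_s(x)|\le R/2$.

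Otherwise, since $|Y_s(x)-Y_k(z)|\le22\Gamma$, the direction of $Y_s(x)$ is within $C\Gamma/R$ of $-u$. Therefore $|Y_t(x)|\le|Y_s(x)|-\langle u,V\rangle+C\Gamma^2/R$. Now use (a) and $\Gamma^2/R=m^{-56}$. ∎

A point $b$ is a *$k$-anchor* if, for every $t\ge k$:

- **(A1)** there is a usable cell $(k',z)$ with $t-\nu<k'\le t$ and $|b-z|\le2e^{-k'}$;
- **(A2)** $|Y_t|\le R-\frac a4\min\{t-k,\ell\}$ on $\bar B(b,16e^{-t})$.

A $k$-anchor is a zero of $X$, and it is a $k'$-anchor for all $k'\ge k$.

**Lemma 9.2.** *If $(k,z)$ is usable and $|Y_k|\le R-an/4$ on its ball, then there is a $k$-anchor within $2e^{-k}$ of $z$.*

*Proof.* Apply (c) with $j=\nu$, $b=z$ and $r$ within one percent of $e^{-k}/2$. On two of the paths, take a point at distance $r/2$ from $z$. These points have $s(x)=k+4$ and are more than $102e^{-k-\nu}$ apart. So for one of them, the nearest center $z_1$ of level $k+\nu$ gives a good, hence usable, cell. By (a), $\phi_{k,k+\nu}\ge a\nu/3$ on its ball.

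Iterating, we obtain usable cells $(k_i,z_i)$ with $k_i=k+i\nu$ and $|z_{i+1}-z_i|\le e^{-k_i}$. By (9.1), on their balls,
$$|Y_{k_i}|\le\max\{R-an/4-ia\nu/4,\ 3R/4\}.$$
The limit of the $z_i$ satisfies (A1). Between levels $k_i$ and $k_{i+1}$, (9.1) and (a) allow the bound to increase by at most $\sqrt{T\nu}+2=o(n)$. This gives (A2). ∎

A pair of distinct points $b,b'$, with $j=\operatorname{lev}|b-b'|$, is *admissible* if:

- one of them is a $j$-anchor, and both are $(j+2n)$-anchors;
- $|Y_t|\le R$ within distance $16e^{-t}$ of either point, for all $t\ge j$.

Two distinct $k$-anchors at distance at most $15e^{-k}$ form an admissible pair.

**Lemma 9.3.** *An admissible pair of length $r$ can be joined by a finite chain of admissible pairs of length at most $r/2$, staying within distance $2r$ of the pair.*

*Proof.* Suppose that $b$ is the $j$-anchor. Let $(k,z)$ be the cell given by (A1) for $t=j$. Apply (c), with $n$ layers, to the points of $z+e^{-k-2\ell}\mathbb Z^3$ nearest to $b$ and $b'$. The paths lie in $B(z,18e^{-k})$. On them, $s(x)\ge j$, and $t(x):=s(x)+n$ belongs to $[k+\nu,k+2\ell]$. Let $z(x)$ be a nearest center of level $t(x)$.

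Two points on different paths with the same value $t(x)=t$ are more than $102e^{-t}$ apart. So for each $t$, at most one path has a point with $t(x)=t$ and $(t,z(x))$ bad. Since there are $3\ell$ paths, on one of them all the cells $(t(x),z(x))$ are good, hence usable. Fix this path.

The ball of $(t(x),z(x))$ lies within $16e^{-s(x)}$ of $b$ or of $b'$, so $|Y_{s(x)}|\le R$ on it. By (a), (c) and (9.1), $|Y_{t(x)}|\le R-an/4$ on it. Lemma 9.2 then provides a $t(x)$-anchor within $3e^{-t(x)}$ of $x$.

Take points $x_0,\dots,x_I$ along the path, from one end to the other, with consecutive distances at most $e^{-k-2\ell}$. Let $b_0,\dots,b_I$ be their anchors. Consecutive values of $t(x_i)$ differ by at most $1$. If $t$ is the larger of the two, then $|b_i-b_{i+1}|\le(4+3e)e^{-t}\le15e^{-t}$. So consecutive anchors coincide or form an admissible pair of length at most $r/2$.

It remains to treat the end pair $(b,b_0)$; the pair $(b_I,b')$ is handled in the same way. Its level $j'=\operatorname{lev}|b-b_0|$ satisfies $|j'-s(x_0)|\le1$ and $j'\ge j+\ell-2$. Since $b$ is a $(j+2n)$-anchor, it is a $j'$-anchor. The point $b_0$ is a $t(x_0)$-anchor, with $t(x_0)\le j'+n+1$.

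For $j'\le t\le t(x_0)$, the ball $\bar B(b_0,16e^{-t})$ lies in $\bar B(b,16e^{-(j'-1)})$, where $|Y_{j'-1}|\le R-a\ell/8$ by (A2). By (9.1) and (a), on that ball,
$$|Y_t|\le R-a\ell/8+\sqrt{T(n+2)}+2\le R.$$
So the end pair is admissible. ∎

*Proof of Theorem 1.3.* Iterating Lemma 9.3, we obtain polygonal paths that converge uniformly to a path joining the two points of any admissible pair. This path stays within $4r$ of the pair. Anchors are dense in it, so it lies in $L(0)$.

Take a square loop of side $100$ in $\mathbb Z^3$, near the center of $B_0$. With positive probability, its $400$ cells of level $0$ are good. Lemma 9.2 gives a $0$-anchor within distance $2$ of each vertex. Joining consecutive anchors produces a closed path in $L(0)\cap B_0$ that winds once around the axis of the square. Its image is a locally connected continuum that is not contractible. It therefore contains a Jordan curve, since otherwise it would be a dendrite, and dendrites are contractible [8].

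Let $E$ be the set of functions whose zero set contains a Jordan curve in $B_0$. This set is analytic, hence measurable, and we have shown that $P(X\in E)>0$. Let $X^{(i)}=e^{-Hi}X(e^i\,\cdot)$. By ergodicity, the probability that $X^{(i)}\notin E$ for $I$ consecutive values of $i$ tends to $0$ as $I\to\infty$.

On $B_0$, constants agree with Cameron–Martin functions, so $1_E(X-q')\to1_E(X)$ in probability as $q'\to0$. By scaling,
$$1_E(X^{(i)}-e^{-Hi}q)-1_E(X^{(i)})\to0\qquad\text{in probability as }i\to\infty.$$
Taking $I$ consecutive large values of $i$, and then letting $I\to\infty$, we conclude that a.s., $X^{(i)}-e^{-Hi}q\in E$ for some $i$. Then $L(q)$ contains a Jordan curve. ∎
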